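\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\MSl}{\textup{(MS$_{\mathrm{loc}}$)}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\bnorm}[1]{\bigl\lVert #1\bigr\rVert}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title[Real interpolation of weighted tent spaces]{Real interpolation of weighted tent spaces: all exponents and sharp geometric conditions}
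\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{42B35 (Primary); 46B70, 46E30, 42B25 (Secondary)}
\keywords{Weighted tent spaces, real interpolation, $Z$-spaces, mixed norms}

\begin{document}

\begin{abstract}
We give an explicit quasi-norm for the real interpolation space $(T^{p_0,q_0}_{s_0},T^{p_1,q_1}_{s_1})_{\theta,r}$ between weighted tent spaces over a metric measure space $X$, for arbitrary $p_i,q_i,r\in(0,\infty]$ and $s_i\in\RR$.
The formula is valid in this whole range if and only if the uncentred maximal operator is bounded on $L^p(X)$ for every $p>1$; in particular it holds on all doubling spaces.
We also find the exact condition for its validity at finite exponents.
Amenta's identification of real interpolants with $Z$-spaces is shown to hold precisely when $X$ is doubling and reverse doubling.
\end{abstract}

\maketitle
\tableofcontents

The tent spaces of Coifman, Meyer, and Stein \cite{CMS} sit inside a scale $T^{p,q}_s$ with a regularity parameter $s$, studied on $\RR^n$ in \cite{HMM,Hu} and on metric measure spaces $X$ by Amenta \cite{Am}.
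The main theorem of \cite{Am} is the identity
\begin{equation}\label{amenta}
 (T^{p_0,q}_{s_0},T^{p_1,q}_{s_1})_{\theta,p_\theta}=Z^{p_\theta,q}_{s_\theta}\qquad(s_0\neq s_1),
\end{equation}
where the $Z$-spaces, which go back to Barton and Mayboroda \cite{BM}, are defined by Whitney averages.
It is proven there for $p_0,p_1,q\in(1,\infty)$ when $X$ is unbounded and AD-regular, and for $p_0,p_1\in(0,\infty)$, $q\in[1,\infty)$ when $X=\RR^n$.

The later developments known to us are Euclidean.
Endpoint spaces are included in \cite{AA}, and the case $s_0=s_1$ is treated in \cite{CCFY}.
Auscher, Bechtel, and Haardt \cite{ABH} and Haardt \cite{Ha} interpolate tent spaces with Whitney averages in the full quasi-Banach range, when either $p$ is the only exponent that varies and $r=p_\theta$, or $p$ is fixed and $s_0\ne s_1$; see \cite{BGX} for matrix weights.
When specialised to the scale $T^{p,q}_s$, the real interpolation identities of \cite{Am,Ha} require $q_0=q_1$.

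In this article we let all of the parameters vary, and we determine which geometric assumptions are needed.

First, in Theorem \ref{main} we compute the quasi-norm of
\[
 (T^{p_0,q_0}_{s_0},T^{p_1,q_1}_{s_1})_{\theta,r}\qquad(p_i,q_i,r\in(0,\infty],\ s_i\in\RR,\ \theta\in(0,1)).
\]
One formula covers every case.
For $r=p_\theta$ it is the $\ell^{p_\theta}$ sum of the $T^{p_\theta,q_\theta}_{s_\theta}$ quasi-norms of $\one_{E_j}f$, where the $E_j$ are explicit level sets.
For other $r$ a second decomposition into level sets is used.
The underlying result on mixed-norm Lebesgue spaces is Theorem \ref{mixed}.

Second, the same theorem gives necessary and sufficient conditions on $X$.
The formula holds for all parameters exactly when the uncentred maximal operator is bounded on each $L^p(X)$, $p>1$.
It holds for all finite $p_i,q_i$ exactly when balls satisfy a `major subset' inequality.
If we further require $q_0=q_1$ and $s_0\neq s_1$, as in \eqref{amenta}, then the exact condition is this inequality for balls of comparable volume.
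Even the last condition fails on a homogeneous tree.

Third, in Theorem \ref{RDthm} we show that \eqref{amenta} itself holds, for all $p_0,p_1,q\in(0,\infty]$, if and only if $X$ is doubling and reverse doubling.
On other doubling spaces, such as $\ZZ^n$ or a compact manifold, the interpolation space is obtained by slicing according to the volume of balls instead of their radius.

\subsection*{Notation}
Given $p_i,q_i\in(0,\infty]$ and $s_i\in\RR$ for $i=0,1$, we put
\[
 \frac1{p_\eta}:=\frac{1-\eta}{p_0}+\frac\eta{p_1},\qquad
 \frac1{q_\eta}:=\frac{1-\eta}{q_0}+\frac\eta{q_1},\qquad
 s_\eta:=(1-\eta)s_0+\eta s_1 .
\]
A quasi-norm takes the value $\infty$ outside its space.
Constants implicit in $\lesssim$ and $\simeq$ may depend on $X$ and the numerical parameters, but not on the functions.
We abbreviate $\norm{\cdot}_{L^p(X)}$ to $\norm{\cdot}_p$, and $\langle g\rangle_B$ is the mean of $g$ over $B$.

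\section{Preliminaries}

\subsection{Metric measure spaces}

Throughout, $(X,d)$ is a metric space with a Borel measure $\mu$ for which the open balls have volume $V(x,t):=\mu(B(x,t))\in(0,\infty)$.
Such a space is separable and $\sigma$-finite.
It is \emph{doubling} if $V(x,2t)\lesssim V(x,t)$.
Let $\cM g(x):=\sup_{B\ni x}\langle|g|\rangle_B$ be the uncentred maximal function.
We consider four conditions.
\begin{description}
\item[(RD)] $X$ is doubling, and for some $\Lambda>1$ we have $V(x,\Lambda t)\geq2V(x,t)$ for all $x\in X$ and $t>0$.
\item[(HL)] $\cM$ is bounded on $L^p(X)$ for every $p\in(1,\infty)$.
\item[(MS)] For every $p\in(0,\infty)$ there is a constant $C_p$ such that
\begin{equation}\label{MS}
 \Bigl\lVert\sum_i c_i\one_{B_i}\Bigr\rVert_p\leq C_p\Bigl\lVert\sum_i c_i\one_{D_i}\Bigr\rVert_p
\end{equation}
for all finite families of balls $B_i$, numbers $c_i\geq0$, and measurable sets $D_i\subset B_i$ with $\mu(D_i)\geq\mu(B_i)/2$.
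\item[(MS$_{\mathrm{loc}}$)] The same holds whenever all $\mu(B_i)$ lie in one interval $(2^k,2^{k+1}]$, with $C_p$ independent of $k\in\ZZ$.
\end{description}
Unbounded AD-regular spaces satisfy (RD), and so does $(\RR^n,|x|^a\,dx)$ for $a>-n$.
Condition (HL) was used for complex interpolation of tent spaces in \cite{Am14}.
It follows from doubling, and it also holds for the Gaussian measure \cite{FSSU}.
For Euclidean dyadic cubes, \eqref{MS} is due to Frazier and Jawerth \cite[Proposition 2.7]{FJ}.

For $O\subset X$ let $O^*:=\{\cM\one_O>1/4\}$.
This set is open, and (HL) gives $\mu(O^*)\lesssim\mu(O)$.

\begin{lem}\label{HLMS}
Condition \textup{(HL)} implies \textup{(MS)}.
\end{lem}

\begin{proof}
Let $h:=\sum c_i\one_{B_i}$ and $\tilde h:=\sum c_i\one_{D_i}$.
For $g\geq0$ we have $\int gh\leq2\int\tilde h\,\cM g$, which settles $p\geq1$ by duality.
For $p<1$ let $O:=\{\tilde h>\lambda\}$.
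If $B_i\not\subset O^*$ then $\mu(D_i\setminus O)\geq\mu(B_i)/4$, so $\int_{X\setminus O^*}h\leq4\int_{X\setminus O}\tilde h$.
Therefore
\[
 \mu\{h>\lambda\}\lesssim\mu\{\tilde h>\lambda\}+\lambda^{-1}\int_{\{\tilde h\leq\lambda\}}\tilde h\,d\mu,
\]
and we integrate against $\lambda^{p-1}\,d\lambda$.
\end{proof}

\begin{rmk}\label{tree}
The $3$-regular tree with counting measure fails \MSl.
Fix a root, and take the closed balls of radius $n$ centred at the $3\cdot2^{n-1}$ vertices $y$ of generation $n$.
Each has $3\cdot2^n-2$ points and contains the root.
Let $D_y$ consist of $y$ and its descendants in the ball.
These sets are disjoint and have $2^{n+1}-1$ points each.
With all $c_i=1$, inequality \eqref{MS} would give $2^n\lesssim4^{n/p}$, which is false for $p>2$.
\end{rmk}

\subsection{Weighted tent spaces}

For $\omega=(y,t)\in X^+:=X\times(0,\infty)$ write $B_\omega:=B(y,t)$ and $V(\omega):=V(y,t)$.
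We use the measures $d\nu:=d\mu\,dt/t$ and $d\sigma:=d\nu/V$ on $X^+$.
For measurable $f\colon X^+\to\mathbb C$ and $q\in(0,\infty]$, set
\[
 Hf(x,\omega):=\one_{B_\omega}(x)f(\omega),\qquad \cA^qf(x):=\norm{Hf(x,\cdot)}_{L^q(\sigma)}.
\]
The tent over an open set $O$ is $T(O):=\{\omega:B_\omega\subset O\}$.

\begin{dfn}
For $p\in(0,\infty)$, $q\in(0,\infty]$ and $s\in\RR$, the weighted tent spaces are given by
\[
 \norm{f}_{T^{p,q}_s}:=\norm{\cA^q(V^{-s}f)}_p,\qquad
 \norm{f}_{T^{\infty,q}_s}:=\sup_O\mu(O)^{-1/q}\norm{V^{-s}f}_{L^q(T(O),\nu)},
\]
where $O$ runs over the nonempty open sets of finite measure.
We write $T^{p,q}:=T^{p,q}_0$ and $T_\eta:=T^{p_\eta,q_\eta}_{s_\eta}$.
\end{dfn}

For $p<\infty$ these are the spaces of \cite{Am}, and $T^{\infty,\infty}=L^\infty(X^+)$.
In \cite{Am} the supremum defining $T^{\infty,q}_s$ is taken over balls.
On a doubling space this is equivalent: by the $5r$-covering lemma, each set $T(O)\cap\{t\leq t_0\}$ is covered by tents $T(5B_i)$ with $B_i\subset O$ disjoint.

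Define the \emph{volume slices} $S_k:=\{\omega:2^k<V(\omega)\leq2^{k+1}\}$.
For $p,q\in(0,\infty]$ put
\[
 \norm{f}_{\cZ^{p,q}_s}:=\bnorm{(\norm{\one_{S_k}f}_{T^{p,q}_s})_{k\in\ZZ}}_{\ell^p},\qquad
 f^\sharp(x,k):=\cA^q(\one_{S_k}f)(x).
\]
The set $X\times\ZZ$ carries the product of $\mu$ and counting measure.

We will need test functions that represent balls.
For $B=B(y,t)$ and $0<\eps<t/3$, let $B^\eps:=B(y,t-3\eps)$ and $U^\eps(B):=B(y,\eps)\times(t-2\eps,t-\eps)$.
Then
\begin{equation}\label{test}
 B^\eps\subset B_\omega\subset B\qquad(\omega\in U^\eps(B)),
\end{equation}
and $B^\eps$ increases to $B$ as $\eps\downarrow0$.
Given finitely many balls $B_i$, we can shorten the intervals to get disjoint sets $U_i\subset U^\eps(B_i)$ of positive measure.
The functions $e_i:=\one_{U_i}/\sigma(U_i)$ satisfy $\one_{B_i^\eps}\leq\cA^1e_i\leq\one_{B_i}$.

\subsection{Facts from interpolation theory}

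All of our spaces are quasi-normed function lattices which obey monotone convergence and satisfy $\norm{\sum g_n}^\eps\leq\sum\norm{g_n}^\eps$ for small $\eps>0$.
In particular they are complete.
For a couple $(A_0,A_1)$ of such lattices,
\begin{equation}\label{Ksets}
 K(\tau,g;A_0,A_1)\simeq\inf_P\bigl(\norm{\one_Pg}_{A_0}+\tau\norm{\one_{P^c}g}_{A_1}\bigr),
\end{equation}
since for $g=g_0+g_1$ one can take $P=\{|g_0|\geq|g_1|\}$.
The quasi-norm of $(A_0,A_1)_{\theta,r}$ is equivalent to $\norm{(2^{-n\theta}K(2^n,g))_n}_{\ell^r}$.

A lattice $A$ is of class $J_\eta$ for $(A_0,A_1)$ if $\norm{g}_A\lesssim\norm{g}_{A_0}^{1-\eta}\norm{g}_{A_1}^\eta$, and of class $K_\eta$ if $K(\tau,g)\lesssim\tau^\eta\norm{g}_A$.
We use two results from \cite[\S3.11]{BL}.

\emph{Reiteration.} Let $0<\eta_0<\theta<\eta_1<1$ and $\theta=(1-\vartheta)\eta_0+\vartheta\eta_1$.
If $A_i'$ is of class $J_{\eta_i}$ for $i=0,1$, then $(A_0,A_1)_{\theta,r}\hookrightarrow(A_0',A_1')_{\vartheta,r}$.
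(One may first intersect $A_i'$ with $A_0+A_1$.)
If $A_i'$ is also of class $K_{\eta_i}$, then the two spaces coincide.

\emph{Power theorem.} If $p_0,p_1<\infty$ and $p:=p_\theta=(1-\eta)p_0+\eta p_1$ with $\eta=\theta p/p_1$, then
\begin{equation}\label{power}
 \norm{g}_{(A_0,A_1)_{\theta,p}}^p\simeq\int_0^\infty\tau^{-\eta}\inf_{g=g_0+g_1}\bigl(\norm{g_0}_{A_0}^{p_0}+\tau\norm{g_1}_{A_1}^{p_1}\bigr)\frac{d\tau}\tau .
\end{equation}

We also need two inequalities for nonnegative sequences, with $q\in(0,\infty]$.
If $s_0\neq s_1$ and $0<\eta<1$, then
\begin{equation}\label{oru}
 \norm{(2^{-ks_\eta}g_k)_k}_{\ell^q}\lesssim\Bigl(\sup_k2^{-ks_0}g_k\Bigr)^{1-\eta}\Bigl(\sup_k2^{-ks_1}g_k\Bigr)^\eta .
\end{equation}
This inequality of Oru (see \cite{BMi}) follows by summing two geometric series.
Next, if $\kappa>1$ and $0<v_0<p<v_1<\infty$, then
\begin{equation}\label{sum}
 \norm{(\kappa^ng_n)_n}_{\ell^q}^p\lesssim\sum_n\kappa^{np}(g_n^{v_0}+g_n^{v_1}).
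\end{equation}
Indeed, if the right side equals $\Phi^p$, then $\kappa^ng_n\leq\Phi\min_i(\Phi/\kappa^n)^{(p-v_i)/v_i}$, and the two exponents have opposite signs.

\section{Real interpolation}

\subsection{The interpolation formula}

For positive numbers $u_0,u_1$ define
\[
 R_{q_0,q_1}(u_0,u_1):=\begin{cases}u_0/u_1&\text{if }q_0=q_1,\\ u_0^{1/q_1}u_1^{-1/q_0}&\text{if }q_0\neq q_1.\end{cases}
\]
With $u_\eta:=u_0^{1-\eta}u_1^\eta$, a direct computation gives
\begin{equation}\label{Rinv}
 R_{q_{\eta_0},q_{\eta_1}}(u_{\eta_0},u_{\eta_1})=R_{q_0,q_1}(u_0,u_1)^{\eta_1-\eta_0}\qquad(\eta_0\neq\eta_1).
\end{equation}
A \emph{layering} of a set by a positive function $R$ is a measurable partition $(E_j)_{j\in\ZZ}$ with $R\simeq\kappa^j$ on $E_j$, for some fixed positive $\kappa\neq1$.
The standard choice is $E_j=\{2^j<R\leq2^{j+1}\}$.
A layering by $R$ is also a layering by any function comparable to a nonzero power of $R$.
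Constants below may depend on $\kappa$ and on the constant in $R\simeq\kappa^j$.

\begin{dfn}\label{Ndef}
Given $f$ on $X^+$, let $u_\eta:=V^{-s_\eta}|f|$, and let $(E_j)$ be a layering of $\{f\neq0\}$ by $R_{q_0,q_1}(u_0,u_1)$.
If $p_0=p_1=\infty$, put
\[
 N_{\theta,r}(f):=\bnorm{(\norm{\one_{E_j}f}_{T_\theta})_j}_{\ell^r}.
\]
Otherwise define functions on $X\times\ZZ$ by
\[
 a_\eta(x,j):=\cA^{q_\eta}(\one_{E_j}u_\eta)(x)\qquad(0\le\eta\le1).
\]
Let $(F_l)$ be a layering of $\{0<a_\theta<\infty\}$ by $R_{p_0,p_1}(a_0,a_1)$, and put
\begin{equation}\label{N}
 N_{\theta,r}(f):=\bnorm{(\norm{a_\theta}_{L^{p_\theta}(F_l)})_l}_{\ell^r},
\end{equation}
with $N_{\theta,r}(f):=\infty$ if $a_\theta$ is infinite on a set of positive measure.
\end{dfn}

Lemma \ref{onelayer} below shows that $a_\theta\simeq a_0^{1-\theta}a_1^\theta$, so the second layering makes sense.
It follows from Theorem \ref{mixed} and Theorem \ref{main}(d) that, on any $X$, different layerings give equivalent quantities.

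\begin{thm}\label{main}
For $\theta\in(0,1)$, $r\in(0,\infty]$ and $s_0,s_1\in\RR$, consider the assertion
\begin{equation}\label{star}
 \norm{f}_{(T^{p_0,q_0}_{s_0},T^{p_1,q_1}_{s_1})_{\theta,r}}\simeq N_{\theta,r}(f)\qquad\text{for all measurable }f.
\end{equation}
\begin{enumerate}[\upshape(a)]
\item It holds for all parameters with $p_i,q_i\in(0,\infty]$ if and only if $X$ satisfies \textup{(HL)}.
\item It holds for all parameters with $p_i,q_i\in(0,\infty)$ if and only if $X$ satisfies \textup{(MS)}.
\item It holds for all parameters with $p_i\in(0,\infty)$, $q_0=q_1<\infty$ and $s_0\neq s_1$ if and only if $X$ satisfies \MSl.
\item It holds on every $X$ when $p_0=p_1=\infty$.
\end{enumerate}
In \textup{(a)--(c)}, the case $r=p_\theta$ of the assertion already implies the geometric condition.
\end{thm}

Here are the main special cases.

\begin{cor}\label{cases}
Suppose that $X$ satisfies \textup{(HL)}, and let $p_i,q_i,r\in(0,\infty]$.
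\begin{enumerate}[\upshape(i)]
\item We have $\norm{f}_{(T_0,T_1)_{\theta,p_\theta}}\simeq\norm{(\norm{\one_{E_j}f}_{T_\theta})_j}_{\ell^{p_\theta}}$.
In particular
\[
 (T^{p_0,q}_{s_0},T^{p_1,q}_{s_1})_{\theta,p_\theta}=\cZ^{p_\theta,q}_{s_\theta}\qquad(s_0\neq s_1).
\]
\item If $q_0=q_1$, $s_0\neq s_1$ and $p_0=p_1$, then $\norm{f}_{(T_0,T_1)_{\theta,r}}\simeq\norm{(\norm{\one_{S_k}f}_{T_\theta})_k}_{\ell^r}$.
\item If $q_0=q_1$, $s_0\neq s_1$ and $p_0\neq p_1$, write $s_i=\beta+\gamma/p_i$. Then
\[
 \norm{f}_{(T_0,T_1)_{\theta,r}}\simeq\norm{2^{-k\beta}f^\sharp(x,k)}_{L^{p_\theta,r}(X\times\ZZ,\,2^{-k\gamma}d\mu)} .
\]
\item If $q_0=q_1=q$, $s_0=s_1=s$ and $p_0\neq p_1$, then $\norm{f}_{(T_0,T_1)_{\theta,r}}\simeq\norm{\cA^q(V^{-s}f)}_{L^{p_\theta,r}(X)}$.
\end{enumerate}
\end{cor}

\begin{proof}
For $r=p_\theta$ the second layering disappears from \eqref{N}.
If $q_0=q_1$, then $u_0/u_1=V^{s_1-s_0}$.
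So there is a single layer when $s_0=s_1$.
When $s_0\neq s_1$ we may take $E_k=S_k\cap\{f\ne0\}$, and then $a_\eta\simeq2^{-ks_\eta}f^\sharp$.
This gives (i).
In (ii) with $p_0<\infty$, we can take $F_l\subset X\times\{l\}$.
In (iii), $R_{p_0,p_1}(a_0,a_1)$ is comparable to a nonzero power of $2^{-k\beta}f^\sharp$, and in (iv) it is a nonzero power of $\cA^q(V^{-s}f)$.
Finally, the $L^{p,r}$ quasi-norm of a function is equivalent to the $\ell^r$ quasi-norm of its $L^p$ quasi-norms over a layering by its modulus.
\end{proof}

\begin{rmk}
On $\RR^n$, parts (ii)--(iv) can also be reached from known diagonal results by reiteration, and Lorentz spaces like that in (iii) appear for Triebel--Lizorkin sequence spaces in \cite{HV}.
For $q_0\neq q_1$ the layers depend on the size of $f$, and we have not found the formula in the literature even on $\RR^n$.
\end{rmk}

\subsection{Mixed-norm spaces}

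Let $(X,\mu)$ and $(\Omega,\sigma)$ be any $\sigma$-finite measure spaces.
Let $w_0,w_1\colon X\times\Omega\to(0,\infty)$ be measurable, put $w_\eta:=w_0^{1-\eta}w_1^\eta$, and define
\[
 \norm{G}_{Y_\eta}:=\bnorm{x\mapsto\norm{(w_\eta G)(x,\cdot)}_{L^{q_\eta}(\sigma)}}_{L^{p_\eta}(\mu)} .
\]
Given $G$, let $u_\eta:=w_\eta|G|$, take a layering $(E_j)$ of $\{G\neq0\}$ by $R_{q_0,q_1}(u_0,u_1)$, and put $a_\eta(x,j):=\norm{(\one_{E_j}u_\eta)(x,\cdot)}_{L^{q_\eta}(\sigma)}$.
Define $F_l$ and $N_{\theta,r}(G)$ from these functions as in \eqref{N}.

\begin{thm}\label{mixed}
If $p_i,q_i,r\in(0,\infty]$, $\theta\in(0,1)$ and $p_\theta<\infty$, then $\norm{G}_{(Y_0,Y_1)_{\theta,r}}\simeq N_{\theta,r}(G)$.
\end{thm}

\begin{rmk}
When $\Omega$ is a point, this is the description of interpolation spaces between weighted Lebesgue spaces due to Gilbert \cite{Gi} and to Lizorkin and Freitag (see \cite{Fr}).
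For $r=p_\theta$ it is a consequence of that description and the Lions--Peetre formula.
The latter has no direct analogue for $r\neq p_\theta$ \cite{Cw}.
For this off-diagonal problem, see \cite{Ma} for partial results on mixed norms, and \cite{YYZH} for a treatment of Besov spaces through wavelet coefficients.
\end{rmk}

The proof uses four lemmas.

\begin{lem}\label{Yclass}
If $0<\eta<1$ and $p_\eta<\infty$, then $Y_\eta$ is of classes $J_\eta$ and $K_\eta$ for $(Y_0,Y_1)$.
\end{lem}

\begin{proof}
The first claim is H\"older's inequality.
For the second, let $\norm{G}_{Y_\eta}=1$ and $h(x):=\norm{u_\eta(x,\cdot)}_{L^{q_\eta}}$.
On $\{G\neq0\}$ put $G_i:=w_i^{-1}(u_\eta/h)^{q_\eta/q_i}h^{p_\eta/p_i}$, with $\infty/\infty:=1$, and put $G_i:=0$ elsewhere.
Then $\norm{G_i}_{Y_i}\leq1$ and $|G|=G_0^{1-\eta}G_1^\eta\leq\tau^\eta G_0+\tau^{\eta-1}G_1$.
Hence $K(\tau,G)\leq2\tau^\eta$.
\end{proof}

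\begin{lem}\label{onelayer}
Suppose $R_{q_0,q_1}(u_0,u_1)\simeq\lambda$ on a set $S$ of positive measure, and let $b_\eta:=\norm{u_\eta}_{L^{q_\eta}(S)}$.
Then $b_\eta\simeq b_0^{1-\eta}b_1^\eta$, and $R_{q_0,q_1}(b_0,b_1)\simeq\lambda$ if $b_0,b_1<\infty$.
If $q_0,q_1$ are equal or both finite, then $b_0<\infty$ if and only if $b_1<\infty$.
The same holds if $b_\eta$ is the supremum of $\norm{u_\eta}_{L^{q_\eta}(S)}$ over a family of measures, at least one of which charges $S$.
\end{lem}

\begin{proof}
If $q_0=q_1$, then $u_\eta\simeq\lambda^{-\eta}u_0$ and $b_\eta\simeq\lambda^{-\eta}b_0$.
Otherwise assume by symmetry that $q_0<q_1$.
Then $u_\eta\simeq\lambda^{-\eta q_0}u_0^{q_0/q_\eta}$, so $b_\eta\simeq\lambda^{-\eta q_0}b_0^{q_0/q_\eta}$ for $0\leq\eta\leq1$, where a zeroth power is read as $1$.
These relations survive taking suprema, and they give all of the claims.
\end{proof}

\begin{lem}\label{count}
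Let $J\subset\ZZ$ and $\gamma_0,\gamma_1,\lambda>0$.
Suppose that $b_0,b_1\colon J\to(0,\infty)$ satisfy
\[
 R_{q_0,q_1}(b_0(j),b_1(j))\simeq\kappa^j\qquad\text{and}\qquad b_0(j)^{\gamma_0}\simeq\lambda\,b_1(j)^{\gamma_1},
\]
with $\kappa\neq1$.
Then $\norm{b_0^{1-\eta}b_1^\eta}_{\ell^v(J)}\simeq\sup_Jb_0^{1-\eta}b_1^\eta$ for all $v\in(0,\infty]$ and $\eta\in[0,1]$, uniformly in $J$ and $\lambda$.
\end{lem}

\begin{proof}
If $b_0(j)$ and $b_0(j')$ lie in one dyadic interval $(2^n,2^{n+1}]$, then $b_1(j)\simeq b_1(j')$ by the second relation, and so $|j-j'|\lesssim1$ by the first.
Thus each such interval contains boundedly many terms $b_0(j)$.
Moreover $b_0^{1-\eta}b_1^\eta$ is comparable to a fixed multiple of a positive power of $b_0$.
Now sum a geometric series.
\end{proof}

In the next lemma $A_0,A_\theta,A_1$ are lattices with $\norm{g}_{A_\theta}\leq\norm{g}_{A_0}^{1-\theta}\norm{g}_{A_1}^\theta$.
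We call a nonzero $g\in A_0\cap A_1$ \emph{flat} if the reverse inequality holds up to a fixed constant.

\begin{lem}\label{flat}
\begin{enumerate}[\upshape(i)]
\item If $g$ is flat, then $K(\tau,g)\gtrsim\min(\norm{g}_{A_0},\tau\norm{g}_{A_1})$. Consequently $\norm{g}_{(A_0,A_1)_{\theta,r}}\gtrsim\norm{g}_{A_\theta}$.
\item Let $G=\sum_lg_l$, where $l$ ranges over a subset of $\ZZ$ and the $g_l$ are flat and disjointly supported.
Suppose that $R_{v_0,v_1}(\norm{g_l}_{A_0},\norm{g_l}_{A_1})\simeq\kappa^l$ for some exponents $v_0,v_1\in(0,\infty]$ and some $\kappa\neq1$.
Then $\norm{G}_{(A_0,A_1)_{\theta,r}}\simeq\norm{(\norm{g_l}_{A_\theta})_l}_{\ell^r}$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) For any $P$, one of the functions $g'\in\{\one_Pg,\one_{P^c}g\}$ satisfies $\norm{g'}_{A_\theta}\gtrsim\norm{g}_{A_\theta}$.
Since $\norm{g'}_{A_i}\leq\norm{g}_{A_i}$, flatness forces $\norm{g'}_{A_i}\gtrsim\norm{g}_{A_i}$ for both values of $i$.
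Apply \eqref{Ksets}.

(ii) Put $b_i(l):=\norm{g_l}_{A_i}$, $J_n:=\{l:2^n<b_0(l)/b_1(l)\leq2^{n+1}\}$, and $\beta_n:=\sup_{J_n}b_0$, with $\beta_n:=0$ if $J_n$ is empty.
By (i), $K(2^n,G)\gtrsim\beta_n$.
By Lemma \ref{count} and the $\eps$-triangle inequality, $\sum_{l\in J_m}g_l$ has quasi-norm $\lesssim\beta_m$ in $A_0$ and $\lesssim2^{-m}\beta_m$ in $A_1$.
Placing the terms with $m\leq n$ in $A_0$ and the others in $A_1$, we get
\[
 K(2^n,G)^\eps\lesssim\sum_m\min(1,2^{n-m})^\eps\beta_m^\eps
\]
for small $\eps\leq r$.
Young's inequality now gives $\norm{G}_{(A_0,A_1)_{\theta,r}}\simeq\norm{(2^{-n\theta}\beta_n)_n}_{\ell^r}$.
Finally $2^{-n\theta}\beta_n\simeq\norm{b_0^{1-\theta}b_1^\theta}_{\ell^r(J_n)}$ by Lemma \ref{count}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mixed}]
Choose $0<\eta_0<\theta<\eta_1<1$.
By Lemma \ref{Yclass} and reiteration, $(Y_0,Y_1)_{\theta,r}=(Y_{\eta_0},Y_{\eta_1})_{\vartheta,r}$.
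By \eqref{Rinv} and Lemma \ref{onelayer}, the same layerings are admissible for the new couple, and they give the same quantity \eqref{N}.
We may therefore assume that $p_0,p_1<\infty$, and that $q_0,q_1$ are equal or both finite.

Suppose $G\in Y_0+Y_1$, and take $P$ with $\one_PG\in Y_0$ and $\one_{P^c}G\in Y_1$.
Applying Lemma \ref{onelayer} to the $x$-sections of $E_j\cap P$ and $E_j\setminus P$ shows that $a_\theta$ is finite almost everywhere.
So both sides are infinite unless $a_\theta<\infty$ almost everywhere, which we now assume.

For measurable $F\subset F_l$ let
\[
 G_F(x,\omega):=\sum_j\one_F(x,j)\one_{E_j}(x,\omega)G(x,\omega),\qquad F^x:=\{j:(x,j)\in F\}.
\]
Fix $x$.
For $j\in F^x$, Lemma \ref{onelayer} gives $R_{q_0,q_1}(a_0,a_1)\simeq\kappa^j$ and $a_\eta\simeq a_0^{1-\eta}a_1^\eta$.
Also $R_{p_0,p_1}(a_0,a_1)$ is essentially constant on $F_l$.
As $p_0,p_1<\infty$, this is a relation of the form $a_0^{\gamma_0}\simeq\lambda a_1^{\gamma_1}$ with $\gamma_0,\gamma_1>0$.
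Lemma \ref{count} therefore yields
\[
 \norm{(w_\eta G_F)(x,\cdot)}_{L^{q_\eta}}=\norm{a_\eta(x,\cdot)}_{\ell^{q_\eta}(F^x)}\simeq\norm{a_\eta(x,\cdot)}_{\ell^{p_\eta}(F^x)},
\]
and hence
\begin{equation}\label{GF}
 \norm{G_F}_{Y_\eta}\simeq\norm{a_\eta}_{L^{p_\eta}(F)}\qquad(\eta=0,\theta,1).
\end{equation}
Now apply Lemma \ref{onelayer} on $X\times\ZZ$ with exponents $p_0,p_1$.
Whenever $0<\norm{a_\theta}_{L^{p_\theta}(F)}<\infty$, it shows that $G_F$ is flat, and that $R_{p_0,p_1}(\norm{G_F}_{Y_0},\norm{G_F}_{Y_1})$ is comparable to the values of $R_{p_0,p_1}(a_0,a_1)$ on $F_l$.

If every $\norm{a_\theta}_{L^{p_\theta}(F_l)}$ is finite, Lemma \ref{flat}(ii) applied to $G=\sum_lG_{F_l}$ completes the proof.
If one of them is infinite, exhaust that $F_l$ by sets $F$ of finite measure on which $a_\theta$ is bounded.
Then Lemma \ref{flat}(i) and \eqref{GF} show that $\norm{G}_{(Y_0,Y_1)_{\theta,r}}=\infty$.
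\end{proof}

\subsection{Sufficiency of the geometric conditions}

From now on $\Omega=X^+$ and $w_i=V^{-s_i}$.
We write $Y^{p,q}_s$ for the mixed-norm space with exponents $p,q$ and weight $V^{-s}$.
Then $\norm{Hf}_{Y^{p,q}_s}=\norm{f}_{T^{p,q}_s}$ for $p<\infty$, and $N_{\theta,r}(Hf)=N_{\theta,r}(f)$.
This embedding originates in \cite{HTV}.
In place of the linear projection usually paired with it, we use a majority rule, in the spirit of \cite[\S5--6]{FJ}.

Say that a function $G$ on $X\times X^+$ \emph{dominates} $f$ if, for almost every $\omega$, the set
\[
 D_\omega:=\{x\in B_\omega:|G(x,\omega)|\geq|f(\omega)|\}
\]
has measure at least $V(\omega)/2$.

\begin{lem}\label{dom}
If $G$ dominates $f$, then $\norm{f}_{T^{p,q}_s}\lesssim\norm{G}_{Y^{p,q}_s}$ in each of the following cases:
\begin{enumerate}[\upshape(i)]
\item $p=\infty$;
\item $p,q<\infty$ and \textup{(MS)} holds;
\item $p,q<\infty$, \MSl{} holds, and $f$ is supported in one slice $S_k$;
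\item \textup{(HL)} holds.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume $s=0$.
In case (i), for $q<\infty$,
\[
 \int_{T(O)}|f|^q\,d\nu\leq2\int_{T(O)}\int_{D_\omega}|G(x,\omega)|^q\,d\mu(x)\,d\sigma(\omega)\leq2\mu(O)\norm{G}_{Y^{\infty,q}_0}^q .
\]
For $q=\infty$ the claim follows at once from Fubini's theorem.

In cases (ii) and (iii) it suffices to prove that
\begin{equation}\label{MScont}
 \Bigl\lVert\int\one_{B_\omega}|f(\omega)|^q\,d\sigma(\omega)\Bigr\rVert_{p/q}\leq C_{p/q}\Bigl\lVert\int\one_{D_\omega}|f(\omega)|^q\,d\sigma(\omega)\Bigr\rVert_{p/q}.
\end{equation}
By monotone convergence and homogeneity, we may assume that $|f|^q\,d\sigma$ is a probability measure and that all of the balls involved lie in one fixed ball.
Draw $\omega_1,\omega_2,\dots$ independently from this measure, and apply \eqref{MS} to $n^{-1}\sum_{i\leq n}\one_{B_{\omega_i}}$ and $n^{-1}\sum_{i\leq n}\one_{D_{\omega_i}}$.
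By the strong law of large numbers and Fubini's theorem, almost surely these averages converge $\mu$-almost everywhere to the two integrals in \eqref{MScont}.
Dominated convergence then gives \eqref{MScont}.

In case (iv), by Lemma \ref{HLMS} only $p<q=\infty$ remains.
Let $O:=\{x:\norm{G(x,\cdot)}_{L^\infty}>\lambda\}$.
For almost every $\omega$ with $|f(\omega)|>\lambda$, Fubini's theorem gives $\mu(D_\omega\setminus O)=0$, so that $B_\omega\subset O^*$.
Thus $\mu\{\cA^\infty f>\lambda\}\leq\mu(O^*)\lesssim\mu(O)$, and we integrate in $\lambda$.
\end{proof}

\begin{prop}\label{Kprop}
Suppose that \textup{(HL)} holds, or that \textup{(MS)} holds and $q_0,q_1<\infty$. Then
\[
 K(\tau,f;T_0,T_1)\lesssim K(\tau,Hf;Y_0,Y_1).
\]
If $p_0,p_1<\infty$, the reverse inequality holds on every $X$.
\end{prop}

\begin{proof}
Given $P\subset X\times X^+$, let
\[
 W:=\bigl\{\omega:\mu\{x\in B_\omega:(x,\omega)\in P\}\geq V(\omega)/2\bigr\}.
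\]
Then $\one_PHf$ dominates $\one_Wf$, and $\one_{P^c}Hf$ dominates $\one_{W^c}f$.
Apply Lemma \ref{dom} and \eqref{Ksets}.
The reverse inequality holds because $H$ is then an isometry on both spaces.
\end{proof}

To include Carleson spaces we need a multiplicative inequality.
In the Euclidean case it is part of the factorisation theory of \cite{CV,Hu}.
Its proof is given in Section \ref{defer1}.

\begin{prop}\label{Jprop}
If \textup{(HL)} holds, $p_0<p_1=\infty$ and $0<\eta<1$, then $T_\eta$ is of class $J_\eta$ for $(T_0,T_1)$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}: sufficiency]
\textbf{Step 1: finite $p_0,p_1$.}
Proposition \ref{Kprop} and Theorem \ref{mixed} give \eqref{star} under (HL), and under (MS) if $q_0,q_1<\infty$.
They also give the inequality $\gtrsim$ in \eqref{star} on every $X$.

\textbf{Step 2: one infinite $p_i$, under (HL).}
By symmetry let $p_0<p_1=\infty$.
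For $0<\eta<1$, the space $T_\eta$ is of class $K_\eta$ by Proposition \ref{Kprop} and Lemma \ref{Yclass}, and of class $J_\eta$ by Proposition \ref{Jprop}.
So $(T_0,T_1)_{\theta,r}=(T_{\eta_0},T_{\eta_1})_{\vartheta,r}$.
Step 1 applies to the new couple, and $N_{\theta,r}(f)$ is unchanged, as in the proof of Theorem \ref{mixed}.

\textbf{Step 3: $p_0=p_1=\infty$, on any $X$.}
H\"older's inequality gives $\norm{g}_{T_\theta}\leq\norm{g}_{T_0}^{1-\theta}\norm{g}_{T_1}^\theta$.
Apply Lemma \ref{onelayer} with the family of measures $\mu(O)^{-1}\one_{T(O)}\,d\nu$.
It shows that if $S\subset E_j$ and $0<\norm{\one_Sf}_{T_\theta}<\infty$, then $\one_Sf$ is flat and $R_{q_0,q_1}(\norm{\one_Sf}_{T_0},\norm{\one_Sf}_{T_1})\simeq\kappa^j$.
If all $\norm{\one_{E_j}f}_{T_\theta}$ are finite, we conclude by Lemma \ref{flat}(ii).
Otherwise we use Lemma \ref{flat}(i), exhausting $E_j$ by sets $S$ of finite $\nu$-measure on which $u_\theta$ and $1/V$ are bounded.

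\textbf{Step 4: part (c).}
Assume \MSl.
By Step 1, only $\lesssim$ has to be proven, and we may assume $f^\sharp<\infty$ almost everywhere.
Choose $\delta>0$ so that $1/p_\eta>0$ for $-\delta\leq\eta\leq1+\delta$.
Let $\cZ_\eta:=\cZ^{p_\eta,q}_{s_\eta}$, and let $L_\eta$ be the space on $X\times\ZZ$ with quasi-norm $\norm{2^{-ks_\eta}g}_{L^{p_\eta}}$.
Then $\norm{f}_{\cZ_\eta}\simeq\norm{f^\sharp}_{L_\eta}$.

Given $P\subset X\times\ZZ$, let $W\cap S_k$ consist of those $\omega\in S_k$ for which $\mu\{x\in B_\omega:(x,k)\in P\}\geq V(\omega)/2$.
Lemma \ref{dom}(iii), applied on each slice, gives $\norm{\one_Wf}_{\cZ_\eta}\lesssim\norm{\one_Pf^\sharp}_{L_\eta}$, and likewise for the complements.
Hence
\[
 K(\tau,f;\cZ_{-\delta},\cZ_{1+\delta})\lesssim K(\tau,f^\sharp;L_{-\delta},L_{1+\delta}).
\]
Put $\theta':=(\theta+\delta)/(1+2\delta)$.
Theorem \ref{mixed}, with base space $X\times\ZZ$ and $\Omega$ a point, together with \eqref{Rinv}, yields
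\[
 \norm{f}_{(\cZ_{-\delta},\cZ_{1+\delta})_{\theta',r}}\lesssim N_{\theta,r}(f).
\]
Finally $\cA^q(V^{-s_i}f)(x)\simeq\norm{(2^{-ks_i}f^\sharp(x,k))_k}_{\ell^q}$.
So \eqref{oru} and H\"older's inequality show that $T_i$ is of class $J_{(i+\delta)/(1+2\delta)}$ for $(\cZ_{-\delta},\cZ_{1+\delta})$.
Reiteration gives $(\cZ_{-\delta},\cZ_{1+\delta})_{\theta',r}\hookrightarrow(T_0,T_1)_{\theta,r}$.
\end{proof}

\subsection{Necessity of the geometric conditions}

The first argument below linearises the maximal operator in the manner of C\'ordoba and Fefferman \cite{CF}.

\begin{proof}[Proof of Theorem \ref{main}: necessity]
\textbf{Part (a).}
Let $1<p<\infty$.
Applied to $(T^{1,1},T^{\infty,1})_{1/p',p}$, the formula \eqref{star} implies
\begin{equation}\label{Jtest}
 \norm{f}_{T^{p,1}}\lesssim\norm{f}_{T^{1,1}}^{1/p}\norm{f}_{T^{\infty,1}}^{1/p'} .
\end{equation}
Let $0\le g\in L^{p'}(X)$, and take finitely many balls $B_i$ with $\langle g\rangle_{B_i}>\lambda$.
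Choose $\eps$ so small that $\int_{B_i^\eps}g>\lambda\mu(B_i)$.
Partition $U:=\bigcup_iB_i^\eps$ into sets $D_i\subset B_i^\eps$, and put
\[
 f:=\sum_i\frac{\mu(D_i)}{\mu(B_i)}\,e_i .
\]
Since $\int e_i\,d\nu\leq\mu(B_i)$, we have $\norm{f}_{T^{1,1}}\leq\mu(U)$.
If $U_i$ meets $T(O)$ then $D_i\subset O$ by \eqref{test}, so $\norm{f}_{T^{\infty,1}}\leq1$.
By \eqref{Jtest},
\[
 \lambda\mu(U)\leq\int g\,\cA^1f\,d\mu\lesssim\norm{g}_{p'}\,\mu(U)^{1/p}.
\]
Let $\eps\to0$.
By separability, $\{\cM g>\lambda\}$ is a countable union of balls of the kind considered, so $\cM$ is of weak type $(p',p')$.
As $p$ was arbitrary, the Marcinkiewicz theorem gives (HL).

\textbf{Part (b).}
Fix $p\in(0,\infty)$.
Choose $0<p_0<\min(1,p)$, $\max(1,p)<p_1<\infty$, and $\theta$ with $p_\theta=p$.
By \eqref{star},
\begin{equation}\label{CMSid}
 \norm{f}_{(T^{p_0,1},T^{p_1,1})_{\theta,p}}\lesssim\norm{f}_{T^{p,1}} .
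\end{equation}
Let $B_i,D_i,c_i$ be as in (MS), and take $\eps$ so small that $\mu(B_i\setminus B_i^\eps)\leq\mu(B_i)/4$.
Put $f:=\sum c_ie_i$ and $\tilde h:=\sum c_i\one_{D_i}$.
For $\omega\in U_i$ let $D_\omega:=D_i\cap B_i^\eps$.
This is a subset of $B_\omega$ of measure at least $V(\omega)/4$.

Discretise \eqref{power} at $\tau=2^{n(p_0-p_1)}$, and split along sets as in \eqref{Ksets}.
By \eqref{CMSid} we obtain sets $P_n$ with
\[
 \sum_{n\in\ZZ}\Bigl(2^{n(p-p_0)}\norm{\one_{P_n}f}_{T^{p_0,1}}^{p_0}+2^{n(p-p_1)}\norm{\one_{P_n^c}f}_{T^{p_1,1}}^{p_1}\Bigr)\lesssim\norm{f}_{T^{p,1}}^p<\infty .
\]
The first quasi-norm decays geometrically as $n\to\infty$, and the second does so as $n\to-\infty$.
So almost every point of $\{f\neq0\}$ lies outside $P_n$ for all large $n$, and inside $P_n$ for all very negative $n$.
Thus $f\leq\sum_nf_n$, where $f_n:=\one_{P_n\setminus P_{n+1}}f$.
Set
\[
 g_n:=2^{-n}\cA^1f_n,\qquad\tilde g_n:=2^{-n}\int f_n(\omega)\one_{D_\omega}\,d\sigma(\omega),\qquad m_n:=\int(g_n^{p_0}+g_n^{p_1})\,d\mu .
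\]
Then
\[
 \sum_n2^{np}m_n\lesssim\norm{f}_{T^{p,1}}^p,\qquad\tilde g_n\leq\min(g_n,2^{-n}\tilde h),\qquad\int g_n\leq4\int\tilde g_n .
\]
Fix $p_0<v_0<p<v_1<p_1$ and $\delta>0$.
Since $v_0$, $v_1$ and $1$ lie strictly between $p_0$ and $p_1$, there are constants $C$ and $\Lambda$, depending on $\delta$, such that for all $z\geq0$
\[
 z^{v_0}+z^{v_1}\leq\delta(z^{p_0}+z^{p_1})+Cz,\qquad z\leq\frac\delta{4C}(z^{p_0}+z^{p_1})+\Lambda\one_{\{z>1/\Lambda\}} .
\]
Applying the first inequality to $g_n$ and the second to $\tilde g_n$ gives
\[
 \int(g_n^{v_0}+g_n^{v_1})\,d\mu\leq2\delta m_n+4C\Lambda\,\mu\{\tilde h>2^n/\Lambda\}.
\]
Since $\cA^1f\leq\sum2^ng_n$, inequality \eqref{sum} now yields
\[
 \norm{f}_{T^{p,1}}^p\leq C'\delta\norm{f}_{T^{p,1}}^p+C_\delta\norm{\tilde h}_p^p,
\]
with $C'$ independent of $\delta$.
Taking $\delta=1/(2C')$, we get $\norm{\sum c_i\one_{B_i^\eps}}_p\leq\norm{f}_{T^{p,1}}\lesssim\norm{\tilde h}_p$.
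Letting $\eps\to0$ proves (MS).

\textbf{Part (c).}
Take $p,p_0,p_1,\theta$ as in part (b), with $q_0=q_1=1$, $s_0=0$ and $s_1=1$.
For $f$ supported in $S_k$, the two sides of \eqref{star} with $r=p$ are comparable to $2^{-k\theta}$ times the two sides of \eqref{CMSid}.
So \eqref{CMSid} holds for such $f$, uniformly in $k$.
If all $\mu(B_i)$ lie in $(2^k,2^{k+1}]$, then the test function of part (b) is supported in $S_k$ for small $\eps$.
The same argument therefore proves \MSl.
\end{proof}

\subsection{Identification with \texorpdfstring{$Z$}{Z}-spaces}

For $c_0>0$ and $c_1>1$, let $\cW^q_{c_0,c_1}f(x,t)$ be the $L^q$ mean of $f$ over $B(x,c_0t)\times(t/c_1,c_1t)$ with respect to $d\mu\,dt$; for $q=\infty$ it is the essential supremum.
Following \cite{Am}, define
\[
 \norm{f}_{Z^{p,q}_s(c_0,c_1)}:=\norm{\cW^q_{c_0,c_1}(V^{-s}f)}_{L^p(\nu)} .
\]

\begin{thm}\label{RDthm}
The following are equivalent.
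\begin{enumerate}[\upshape(a)]
\item $X$ satisfies \textup{(RD)}.
\item The identity \eqref{amenta} holds for all $p_0,p_1,q\in(0,\infty]$, $s_0\neq s_1$, $\theta\in(0,1)$, and all $c_0,c_1$.
\item For one choice of $p_0,p_1,q\in(0,\infty)$, $s_0\neq s_1$ and $\theta$ with $p_\theta\neq q$, the identity \eqref{amenta} holds for all $c_0,c_1$.
\end{enumerate}
\end{thm}

The proof compares volume slices with the slabs $\Sigma_n:=X\times(c_1^n,c_1^{n+1}]$.
We use the following covering lemma, proven in Section \ref{defer2}.

\begin{lem}\label{slabs}
If $X$ is doubling and $p,q\in(0,\infty]$, then
\[
 \norm{f}_{Z^{p,q}_0(c_0,c_1)}\simeq\norm{\cA^q(\one_{\Sigma_n}f)(x)}_{L^p(X\times\ZZ)},\qquad
 \norm{f}_{\cZ^{p,q}_0}\simeq\norm{f^\sharp}_{L^p(X\times\ZZ)} .
\]
\end{lem}

\begin{proof}[Proof of Theorem \ref{RDthm}]
After multiplying by $V^{-s_\theta}$ we may assume $s_\theta=0$.
Write $p:=p_\theta$.

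Assume (a), and fix $x$.
On the cone $\{(y,t):d(x,y)<t\}$ we have $V(y,t)\simeq V(x,t)$.
Within this cone, each $\Sigma_n$ meets boundedly many $S_k$ by doubling, and each $S_k$ meets boundedly many $\Sigma_n$ by reverse doubling.
Hence
\[
 \norm{(\cA^q(\one_{\Sigma_n}f)(x))_n}_{\ell^p}\simeq\norm{f^\sharp(x,\cdot)}_{\ell^p}.
\]
By Lemma \ref{slabs}, $Z^{p,q}_0=\cZ^{p,q}_0$, and Corollary \ref{cases}(i) gives (b).
Clearly (b) implies (c).

Assume (c); we first prove doubling.
Let $B=B(y,t)$, and take $\eps$ with $\mu(B^\eps)\geq\mu(B)/2$.
By \eqref{test}, every $g$ supported in $U^\eps(B)$ satisfies $\norm{g}_{T_i}\simeq\mu(B)^{1/p_i-1/q-s_i}\norm{g}_{L^q(\nu)}$.
By \eqref{Ksets}, it follows that
\begin{equation}\label{point}
 \norm{g}_{(T_0,T_1)_{\theta,p}}\simeq V(y,t)^{1/p-1/q}\norm{g}_{L^q(\nu)} .
\end{equation}
Let $g$ be the indicator of $U^\eps(B)$, and let $g'(y',t'):=g(y',t'/2)$.
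Then $g'$ is supported in $U^{2\eps}(B(y,2t))$ and has the same $L^q(\nu)$ quasi-norm as $g$.
Also $\cW^q_{1,2}g'(x,2t')=\cW^q_{2,2}g(x,t')$, so that $\norm{g'}_{Z^{p,q}_0(1,2)}=\norm{g}_{Z^{p,q}_0(2,2)}$.
By (c), the interpolation quasi-norms of $g$ and $g'$ are comparable.
For small $\eps$ we may apply \eqref{point} to both functions.
Since $p\neq q$, this gives $V(y,2t)\simeq V(y,t)$.

Now Corollary \ref{cases}(i) applies, and gives $Z^{p,q}_0(1,2)=\cZ^{p,q}_0$.
Suppose that reverse doubling fails.
Then for each positive integer $M$ there is a point $(y,t)$ with $V(y,2^{M+3}t)<2V(y,t)$.
Choose $M$ intervals $(2^n,2^{n+1}]$ inside $(2t,2^{M+2}t]$, and let
\[
 U_n:=B(y,t)\times(2^n,2^{n+1}],\qquad f:=\sum_n\sigma(U_n)^{-1/q}\one_{U_n}.
\]
On the support of $f$ we have $B(y,t)\subset B_\omega\subset B(y,2^{M+3}t)$, so this support meets at most two volume slices.
Consequently $\norm{f}_{\cZ^{p,q}_0}\simeq M^{1/q}V(y,t)^{1/p}$.
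On the other hand, Lemma \ref{slabs} gives $\norm{f}_{Z^{p,q}_0}\simeq M^{1/p}V(y,t)^{1/p}$.
For large $M$ this is a contradiction.
\end{proof}

We close with two extensions to neighbouring scales.

\begin{rmk}
Let $X$ be doubling, $q<\infty$ and $\alpha>0$.
The space $T^{\infty,q}_{s-\alpha;\alpha}$ of \cite{Am} has quasi-norm $\sup_B\mu(B)^{-\alpha-1/q}\norm{V^{\alpha-s}f}_{L^q(T(B),\nu)}$.
Since $V\leq\mu(B)$ on $T(B)$, and by \eqref{carl} below,
\[
 \sup_{x,k}2^{-ks}f^\sharp(x,k)\lesssim\norm{f}_{T^{\infty,q}_{s-\alpha;\alpha}}\leq\norm{f}_{T^{\infty,q}_s}.
\]
Suppose $q_0=q_1=q$ and $s_0\neq s_1$.
Then replacing an endpoint $T^{\infty,q}_{s_i}$ by $T^{\infty,q}_{s_i-\alpha;\alpha}$ does not change $(T_0,T_1)_{\theta,r}$.
Indeed, $T_\eta$ is of class $K_\eta$ for the original couple (if $p_0=p_1=\infty$, split $f$ at a level of $V$), and hence for the larger couple.
It is of class $J_\eta$ for both couples by \eqref{oru} and H\"older's inequality, so reiteration applies.
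We do not treat $\alpha>0$ in the remaining cases.
\end{rmk}

\begin{rmk}
On $\RR^n$ the formula transfers to the tent spaces $T^{p,q,w}_s$ with $L^w$ Whitney averages \cite{Hu,ABH,Ha}, when both endpoints have the same $w$.
Let $\tilde f$ be equal, on each dyadic Whitney cube, to the $L^w$ mean of $f$ over that cube.
By \cite[\S3.2]{Ha}, $\norm{f}_{T^{p,q,w}_s}$ is equivalent to a lattice quasi-norm of the sequence of these means, and this lattice quasi-norm does not depend on $w$.
As $T^{p,q,q}_s=T^{p,q}_s$, we get $\norm{f}_{T^{p,q,w}_s}\simeq\norm{\tilde f}_{T^{p,q}_s}$.
Given $P$, let $W$ be the union of the cubes which have at least half of their measure in $P$.
Then $\norm{\one_Wf}_{T^{p,q,w}_s}\lesssim\norm{\one_P\tilde f}_{T^{p,q}_s}$, and likewise for the complements.
Since $f\mapsto\tilde f$ is also quasi-subadditive, $f$ and $\tilde f$ have equivalent $K$-functionals.
The interpolation quasi-norm of $f$ is therefore equivalent to $N_{\theta,r}(\tilde f)$.
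\end{rmk}

\section{Deferred proofs}

\subsection{The multiplicative inequality}\label{defer1}

We adapt the stopping argument of \cite{CMS}, using only (HL).

\begin{proof}[Proof of Proposition \ref{Jprop}]
Let $f\in T_0\cap T_1$ with $\norm{f}_{T_1}=1$, and put $u_\eta:=V^{-s_\eta}|f|$.
We first claim that for open $O$ of finite measure and $v\in(0,\infty)$,
\begin{equation}\label{JN}
 \norm{\cA^{q_1}(\one_{T(O)}u_1)}_v\lesssim_v\mu(O)^{1/v}.
\end{equation}
The function on the left vanishes outside $O$.
So the claim is clear if $q_1=\infty$, and otherwise H\"older's inequality reduces it to $v>q_1$.
Let $g\geq0$.
If $\omega\in T(O)$ and $\langle g\rangle_{B_\omega}>\lambda$, then $\omega\in T(O\cap\{\cM g>\lambda\})$.
Therefore
\begin{align*}
 \int g\,\cA^{q_1}(\one_{T(O)}u_1)^{q_1}\,d\mu
 &=\int_{T(O)}u_1^{q_1}\langle g\rangle_{B_\omega}\,d\nu
 \leq\int_0^\infty\mu(O\cap\{\cM g>\lambda\})\,d\lambda\\
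 &=\int_O\cM g\,d\mu\lesssim\mu(O)^{q_1/v}\norm{g}_{(v/q_1)'},
\end{align*}
and \eqref{JN} follows by duality.

Next put $O_n:=\{\cA^{q_0}u_0>2^n\}$ and
\[
 W_n:=\{\omega:\mu(B_\omega\cap O_n)>V(\omega)/2\geq\mu(B_\omega\cap O_{n+1})\}\subset T(O_n^*).
\]
By Fubini's theorem, for almost every $\omega$ with $f(\omega)\neq0$ we have $0<\cA^{q_0}u_0<\infty$ almost everywhere on $B_\omega$.
So the disjoint sets $W_n$ cover $\{f\neq0\}$ up to a null set.
The function $\one_{W_n}u_0$ is dominated by $\one_{O_n^*\setminus O_{n+1}}(x)Hu_0(x,\omega)$.
Lemma \ref{dom}(iv) thus gives
\[
 \norm{\cA^{q_0}(\one_{W_n}u_0)}_v\lesssim_v2^n\mu(O_n)^{1/v}\qquad(0<v<\infty).
\]
Let $\kappa:=2^{1-\eta}$ and $g_n:=\kappa^{-n}\cA^{q_\eta}(\one_{W_n}u_\eta)$.
By H\"older's inequality, the last estimate, and \eqref{JN} for $O_n^*$, we have $\int g_n^v\,d\mu\lesssim_v\mu(O_n)$ for all $v\in(0,\infty)$.
Now $\cA^{q_\eta}u_\eta=\norm{(\kappa^ng_n)_n}_{\ell^{q_\eta}}$ and $(1-\eta)p_\eta=p_0$, so \eqref{sum} yields
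\[
 \norm{f}_{T_\eta}^{p_\eta}\lesssim\sum_n2^{np_0}\mu(O_n)\simeq\norm{f}_{T_0}^{p_0}.
\]
This is the required inequality.
\end{proof}

\subsection{Whitney averages on doubling spaces}\label{defer2}

\begin{proof}[Proof of Lemma \ref{slabs}]
For a function $g$ on $X^+$, let $\Phi_\rho(x):=\norm{g}_{L^q(B(x,\rho)\times(0,\infty),\sigma)}$.
We claim that
\begin{equation}\label{aperture}
 \norm{\Phi_{C\rho}}_p\lesssim_C\norm{\Phi_\rho}_p\qquad(C\geq1,\ \rho>0).
\end{equation}
Take a maximal $\rho/2$-separated set of points $z$.
By doubling, the balls $B(z,\rho/2)$ cover $X$ with bounded overlap, and
\[
 \Phi_{C\rho}(x)\lesssim\max\{\Phi_{\rho/2}(z):d(x,z)<(C+1)\rho\}.
\]
Moreover $\Phi_{\rho/2}(z)\leq\Phi_\rho(x)$ for $x\in B(z,\rho/2)$.
Hence
\[
 \norm{\Phi_{C\rho}}_p\lesssim\bnorm{(V(z,\rho/2)^{1/p}\Phi_{\rho/2}(z))_z}_{\ell^p}\lesssim\norm{\Phi_\rho}_p,
\]
which is \eqref{aperture}.

By doubling, $\cW^q_{c_0,c_1}f(x,t)$ is comparable to the $L^q(\sigma)$ quasi-norm of $f$ on $B(x,c_0t)\times(t/c_1,c_1t)$.
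For $c_1^n<t<c_1^{n+1}$ we have $\Sigma_n\subset X\times(t/c_1,c_1t)\subset\Sigma_{n-1}\cup\Sigma_n\cup\Sigma_{n+1}$.
Applying \eqref{aperture} to the restrictions of $f$ to these slabs gives
\[
 \norm{\cA^q(\one_{\Sigma_n}f)}_p\lesssim\norm{\cW^q_{c_0,c_1}f(\cdot,t)}_p\lesssim\sum_{|n'-n|\leq1}\norm{\cA^q(\one_{\Sigma_{n'}}f)}_p .
\]
Taking $L^p(dt/t)$ quasi-norms proves the first equivalence.

The second equivalence is an equality unless $q<p=\infty$.
In that case $\lesssim$ follows from Lemma \ref{dom}(i).
For the converse, fix $x$ and a point $(y_0,t_0)\in S_k$ with $d(x,y_0)<t_0$.
The ball $B:=B(x,2t_0)$ has $\mu(B)\simeq2^k$, and $T(B)$ contains every $(y,t)$ with $d(x,y)<t\leq t_0$.
Letting $t_0$ approach its supremum, we obtain
\begin{equation}\label{carl}
 f^\sharp(x,k)^q\lesssim\sup_{B:\,\mu(B)\simeq2^k}\frac1{\mu(B)}\int_{T(B)\cap S_k}|f|^q\,d\nu .
\end{equation}
The right side is at most $\norm{\one_{S_k}f}_{T^{\infty,q}}^q$, which proves the lemma.
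\end{proof}

\end{document}
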